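\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\std}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

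\title{Classification of the integral trace forms of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two abelian number fields have isometric integral trace forms, with no hypothesis on the Galois groups or the ramification. For imaginary fields, a complete set of invariants consists of the degree, the discriminant, and the parity of the number of primes above each odd ramified prime. For real fields the parities are replaced by explicit configurations of cosets of ramification groups. In particular, the trace form of a real abelian field determines its Galois group and the conductors of its characters. This extends Zhang's classification of cyclic fields to all abelian fields. We also show that his sufficient condition for isometry is not necessary, even for tame real fields.
\end{abstract}

\maketitle

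\section{Introduction}

For a number field $E$, let $T_E$ be the lattice $\cO_E$ with the form $\Tr_{E/\Q}(xy)$. It determines the degree, the signature and the discriminant $d_E$. If $E/\Q$ is abelian, we also consider the Minkowski lattice $H_E=(\cO_E,\Tr_{E/\Q}(x\bar y))$, which equals $T_E$ when $E$ is real.

\subsection*{Previous results}
Zhang \cite[Theorem 1.1]{Z} proved that two \emph{cyclic} fields have isometric trace forms if and only if they have the same degree, signature and discriminant. The case of odd prime degree is due to Conner and Perlis \cite{CP}, and the tame case to Bola\~nos and Mantilla-Soler \cite{BM}. For general abelian fields Zhang gave a \emph{sufficient} condition for isometry: the existence of an isomorphism of character groups preserving conductors and parities \cite[Theorem 7.1]{Z}. Ray \cite{Ray} expressed the Minkowski form of a tame abelian field in terms of conductors.

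Mantilla-Soler \cite{MS2} classified the trace forms of \emph{tame} fields that are not totally real. A totally real field is determined by its trace form among fields with squarefree different, by Mantilla-Soler and Rivera \cite{MR}. A real biquadratic field is determined by its shape among such fields, by H and Harron \cite{HH}.

\subsection*{New results}
We give necessary and sufficient conditions for all abelian fields. Let $g_p(E)$ be the number of primes of $E$ above $p$.

\begin{mthm}\label{A}
Let $E,F$ be abelian fields with the same degree, signature and discriminant. Then $T_E$ and $T_F$ lie in the same genus if and only if
\[
g_p(E)\equiv g_p(F)\pmod 2\qquad\text{for every odd prime }p\mid d_E .
\]
If $E$ and $F$ are imaginary, this condition is equivalent to $T_E\cong T_F$.
\end{mthm}

For real fields the genus does not decide isometry, and the answer is of a different kind. Let $f$ be the conductor of $E$ and put $E_m=E\cap\Q(\zeta_m)$. A \emph{level} of $E$ is a divisor $m\not\equiv2\pmod4$ of $f$ that is divisible by every odd prime factor of $f$ and satisfies $E_m\ne E_{m/p}$ whenever $p^2\mid m$. For a prime $p\mid m$ put
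\[
D_{m,p}(E)=\Gal(E_m/E_{m/p})\subseteq\Gal(E_m/\Q).
\]
A prime $q$ dividing $m$ exactly once is \emph{hidden} at $m$ if $D_{m,q}(E)\supseteq D_{m,p}(E)$ for some prime $p$ with $p^2\mid m$. The set of levels depends only on the degree and $|d_E|$; see Section~\ref{s:levels}.

\begin{mthm}\label{B}
Let $E,F$ be abelian fields. Then $H_E\cong H_F$ if and only if $E$ and $F$ have the same degree and absolute discriminant and, for every level $m$,
\begin{enumerate}
\item the same primes are hidden at $m$ for $E$ and for $F$; and
\item there is a bijection of sets $\Gal(E_m/\Q)\to\Gal(F_m/\Q)$ that carries the cosets of $D_{m,p}(E)$ onto the cosets of $D_{m,p}(F)$ for every non-hidden prime $p\mid m$.
\end{enumerate}
In particular, for real $E$ and $F$ these conditions are equivalent to $T_E\cong T_F$.
\end{mthm}

The bijections need not be homomorphisms, and no compatibility between levels is required.

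\begin{mcor}\label{C}
Let $E,F$ be real abelian fields.
\begin{enumerate}
\item If $T_E\cong T_F$, then $E$ and $F$ have the same number of characters of each conductor, and $\Gal(E/\Q)\cong\Gal(F/\Q)$.
\item Suppose that $E,F$ are tame. Let $\eta_E=\Tr_{\Q(\zeta_f)/E}\zeta_f$, and define $\eta_F$ likewise. Up to one global sign, the isometries $T_E\to T_F$ are exactly the maps $g\eta_E\mapsto\pi(g)\eta_F$, where $\pi$ is a bijection of the Galois groups that carries inertia cosets at $p$ onto inertia cosets at $p$, for every $p$.
\end{enumerate}
\end{mcor}

Section~\ref{s:ex} recovers Zhang's cyclic theorem and shows that his sufficient condition is not necessary. It also shows that the trace form of an imaginary abelian field does not determine the Galois group.

As in \cite{Z}, we start from the Leopoldt--Lettl decomposition of $\cO_E$ and a Gauss sum computation. The main new ingredient is a rigidity theorem (Theorem~\ref{rigid}), which recovers the Gaussian periods from the abstract lattice once tensor factors $\Z[\zeta_q]$ are accounted for. An isometry can still mix different levels. We separate them by a counting argument in Section~\ref{s:B}.

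\subsection*{Notation}
The letters $p,q,u,\ell$ denote primes. For a subgroup $H$ of a finite abelian group $G$, put $N_H=\sum_{h\in H}h$ and $e_H=N_H/|H|$. We write $\std$ for the inner product on $\Q[G]$ in which $G$ is orthonormal, and $\|x\|^2=\ip xx$. The lattice $L$ with its form multiplied by $a$ is $L(a)$. For a set $S$, we abbreviate $S\cup\{q\}$ and $S\setminus\{q\}$ to $S+q$ and $S-q$.

\section{The decomposition by levels}\label{s:levels}

Let $E$ be abelian of degree $n$, with group $G$ and conductor $f$. Under the surjection $\prod_p\Z_p^\times\to G$, let $I_p=U_p^0$ be the image of $\Z_p^\times$ and let $U_p^j$ be the image of $1+p^j\Z_p$ for $j\ge1$. For odd $q$, let $J_q$ be the image of $\mu_{q-1}\subset\Z_q^\times$. Thus $I_p$ is the inertia group, $I_q=J_q\times U_q^1$ for odd $q$, and $I_2=U_2^1$.

\begin{lemma}\label{orders}
The numbers $n$ and $|d_E|$ determine all the orders $|J_q|$ and $|U_p^j|$.
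\end{lemma}

\begin{proof}
(Compare \cite[\S\S3--4]{Z}.) Let $k=v_p(f)>0$. The conductor--discriminant formula gives
\[
v_p(d_E)/n=k-\textstyle\sum_{j=0}^{k-1}|U_p^j|^{-1}.
\]
If $p$ is odd, then $|U_p^j|=p^{k-j}$ for $1\le j\le k$, and the sum lies strictly between $0$ and $1$. So the left side determines $k$, and then $|I_p|$. If $p=2$, then $|U_2^j|=2^{k-j}$ for $2\le j\le k$. Moreover, either $|I_2|=2^{k-1}$ with $k\ge2$, or $|I_2|=2^{k-2}$ with $k\ge3$. The left side is then $k-1$ or $k-1-2^{2-k}$ respectively, and these values are all distinct.
\end{proof}

Call $j\ge1$ \emph{admissible at $p$} if $j=1$ or $U_p^{j-1}\ne U_p^j$. The rule $j_p=\max(1,v_p(m))$ identifies the levels $m$ with the families $(j_p)_p$ of admissible integers, and
\[
G_m:=\Gal(E_m/\Q)=G\big/\textstyle\prod_pU_p^{j_p}.
\]
Fix a level $m$. For $p^2\mid m$, the group $C_p:=D_{m,p}\cong U_p^{j_p-1}/U_p^{j_p}$ has order $p$. For $q\,\|\,m$, the group $D_{m,q}$ is the image of $J_q$ in $G_m$. Let $e_q$ be its idempotent. Put
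\[
C=\prod_{p^2\mid m}C_p,\qquad \eps=\prod_{p^2\mid m}(1-e_{C_p}),\qquad \Lambda_m=\eps\Z[G_m],
\]
\[
A_q=q-(q-1)e_q,\qquad A=\prod_{q\|m}A_q,\qquad m^\sharp=\prod_{p^2\mid m}p^{j_p},\qquad \sigma_m=\frac{n\,m^\sharp}{|G_m|}.
\]
Both $A_q$ and $B_q=1+(q-1)e_q$ lie in $\Z[G_m]$, and $A_qB_q=q$. So $A_q$ is a $p$-adic unit for every $p\ne q$. Also
\begin{equation}\label{sigma}
v_p(\sigma_m)=v_p(f)\ \text{ if }p^2\mid m,\qquad v_p(\sigma_m)=v_p(f)-1\ \text{ if }p\,\|\,m .
\end{equation}
If $\theta_p$ generates $C_p$, the dual of $\Lambda_m$ for $\std$ is
\begin{equation}\label{dual}
\Lambda_m^*=\Z[G_m]\cap\eps\Q[G_m]=\textstyle\prod_{p^2\mid m}(1-\theta_p)\Lambda_m .
\end{equation}

Say that a character $\chi$ of $G$ \emph{has level $m$} if it factors through $G_m$ and is nontrivial on each $C_p$. Every character has exactly one level. If that level is $m$, the conductor is
\begin{equation}\label{cond}
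f_\chi=m^\sharp\chi(A).
\end{equation}

\begin{proposition}\label{layers}
There is a $G$-isomorphism $\cO_E\cong\bigoplus_m\Lambda_m$, where the sum is over the levels and is orthogonal for both forms. On $\Lambda_m$ the form of $H_E$ is $\sigma_m\ip{Ax}y$. The form of $T_E$ is $\sigma_m\ip{cAx}y$, where $c\in G$ is complex conjugation.
\end{proposition}

\begin{proof}
This restates \cite[\S\S5--6]{Z}. Put $\eta_m=\Tr_{\Q(\zeta_m)/E_m}\zeta_m$. The Leopoldt--Lettl theorem \cite{Leo,Let} says that $\cO_E=\bigoplus\Z[G]\eta_m$, where $m\not\equiv2\pmod4$ runs over the divisors of $f$ divisible by all odd prime factors of $f$.

For a character $\chi$ of $G_m$, the sum $\sum_{g\in G_m}\chi(g)g(\eta_m)$ is the Gauss sum of $\chi$ modulo $m$. Its squared absolute value is $f_\chi$ if $m/f_\chi$ is squarefree and prime to $f_\chi$, and is $0$ otherwise. The first case occurs exactly when $m$ is a level and $\chi$ has level $m$. So only levels contribute, different levels are orthogonal, and $a\eta_m\mapsto\eps a$ identifies $\Z[G]\eta_m$ with $\Lambda_m$. Parseval's identity gives
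\[
\Tr_{E_m/\Q}(a\eta_m\cdot\overline{b\eta_m})=|G_m|^{-1}\sum_{\chi\text{ of level }m}\chi(a)\overline{\chi(b)}f_\chi=m^\sharp\ip{A\eps a}{\eps b}.
\]
Multiply by $[E:E_m]$ to obtain the form of $H_E$, and insert $c$ to obtain that of $T_E$.
\end{proof}

\section{Proof of Theorem \ref{A}}

At an odd prime not dividing $d_E$, both lattices are unimodular of the same rank and determinant, and so are isometric.

\subsection*{Odd ramified primes}
Let $p$ be odd with $k=v_p(f)\ge1$, and put $L=(T_E\otimes\Z_p)(p^{1-k})$. Let $E'$ be the fixed field of $I_p$. We claim that $L\cong L_0\perp L_1(p)$ with $L_0,L_1$ unimodular, and that
\begin{equation}\label{det}
\det L_0\equiv\kappa\, d_{E'}\pmod{\Z_p^{\times2}},
\end{equation}
where the unit $\kappa$ depends only on $p$, $n$ and $d_E$.

On a level with $j_p=1$, the form of $L$ is $\ip{aA_px}y$ for a unit $a$ of $\Z_p[G_m]$, and $\std$ is unimodular at $p$. So the $e_p$-part is unimodular and the $(1-e_p)$-part is $p$-modular. The $e_p$-parts of these levels together make up $\cO_{E'}\otimes\Z_p$ with the form $|J_p|\Tr_{E'/\Q}(xy)$. They contribute $|J_p|^{[E':\Q]}d_{E'}$ to $\det L_0$.

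On a level with $j_p=j\ge2$, the form of $L$ is $\sigma_mp^{-k}\cdot p\ip{cAx}y$. By \eqref{sigma} and \eqref{dual}, its Jordan constituents have scale $1$ or $p$. Write $\eps=(1-e_{C_p})\eps'$. For $x,y\in\eps'\Z_p[G_m]$ with images $\tilde x,\tilde y$ in $\Z_p[G_m/C_p]$, we have
\[
p\ip{\eps x}{\eps y}=p\ip xy-\ip{\tilde x}{\tilde y}.
\]
So the nondegenerate quotient of this level modulo $p$ is $\eps'\mathbf F_p[G_m/C_p]$, with the form $-\sigma_mp^{-k}\ip{cA\,\cdot}{\cdot}$. Its determinant is a unit depending only on $p,k,n,m,|G_m|$, multiplied by $\prod\chi(-1)f_\chi'$. Here $f'_\chi$ is the prime-to-$p$ part of $f_\chi$, and $\chi$ runs over the characters occurring in $\eps'\Q[G_m/C_p]$.

As $m$ varies with $j_p=j$ fixed, $\chi$ runs once over all characters trivial on $U_p^{j-1}$. This set is closed under inversion and contains all quadratic characters of $G$. Since $d_E=\prod_\chi\chi(-1)f_\chi$, the product of the numbers $\chi(-1)f'_\chi$ over this set equals the prime-to-$p$ part of $d_E$ modulo squares. This proves \eqref{det}.

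The ranks of $L_0$ and $L_1$, and the product of their determinants, are determined by $n$ and $d_E$. By \cite[92:2]{OM}, the square class of $\det L_0$ is the only remaining invariant of $L$. Stickelberger's theorem gives
\[
\Bigl(\frac{d_{E'}}p\Bigr)=(-1)^{[E':\Q]-g_p(E')},
\]
and $g_p(E')=g_p(E)$. Hence $T_E\otimes\Z_p\cong T_F\otimes\Z_p$ if and only if $g_p(E)\equiv g_p(F)\pmod2$.

\subsection*{The prime 2}
Assume the parity conditions. The two forms have the same determinant and are isometric over $\R$ and over every $\Q_p$ with $p$ odd. By Hilbert reciprocity they are isometric over $\Q_2$. We claim that
\begin{equation}\label{two}
(T_E\otimes\Z_2)(|I_2|^{-1})\cong L_0\perp L_1(2),
\end{equation}
where $L_0$ is odd unimodular and $L_1$ is odd unimodular or zero.

The odd levels sum to $T_{E'}(|I_2|)$, where $E'$ is now the fixed field of $I_2$. The lattice $T_{E'}\otimes\Z_2$ is unimodular. It is odd because $\Tr(x^2)\equiv\Tr(x)^2\pmod 2$ and the trace is $2$-adically surjective. The other levels are $2^{k-1}$-modular by \eqref{sigma} and \eqref{dual}, where $k=v_2(f)$. This proves \eqref{two}, with $L_1=0$, if $2$ is unramified or $|I_2|=2^{k-1}$.

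If $|I_2|=2^{k-2}$, we must show that $L_1$ is odd. A completion above $2$ of the fixed field of $U_2^3$ is a quadratic extension of an unramified field $K_0$, with discriminant exponent $3$. It is therefore $K_0(\sqrt{2a})$ for a unit $a$. For $x\in\cO_{K_0}$, the vector $y=x\sqrt{2a}$ in this completion is orthogonal to $L_0$, and
\[
\Tr_{E/\Q}(y^2)=2^{k-1}\Tr_{K_0/\Q_2}(ax^2).
\]
The last trace is odd for some $x$, since squaring is bijective on the residue field. This proves \eqref{two}.

The ranks in \eqref{two} are determined by $n$ and $d_E$. Two lattices of the form \eqref{two}, with equal ranks and on the same quadratic space, are isometric by \cite[93:29]{OM}. Indeed, the determinant condition there becomes a congruence of units modulo $2$, and the representation condition is vacuous. So $T_E$ and $T_F$ lie in the same genus.

\subsection*{From genus to class}
For a number field of degree at least $3$, the genus of the trace form contains only one spinor genus \cite[Theorem 2.12]{MS1}. An indefinite spinor genus of rank at least $3$ contains only one class, by Eichler's theorem \cite[104:5]{OM}. A quadratic field is determined by its discriminant. This completes the proof. \qed

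\section{A rigidity theorem}

A \emph{datum} consists of:
\begin{itemize}
\item a finite abelian group $G$;
\item a subgroup $C=\prod_{p\mid r}C_p$ of squarefree order $r$, with $C_p=\langle\theta_p\rangle$;
\item a finite set $P$ of odd primes not dividing $r$;
\item for each $q\in P$, a cyclic subgroup $J_q$ of order dividing $q-1$, with $J_q\cap C=1$.
\end{itemize}
Define $\eps,e_q,A_q,B_q$ as before, and put $\Lambda=\eps\Z[G]$, $V=\eps\Q[G]$ and $[g]=\eps g$. For $S\subseteq P$, let $J_S,A_S,B_S$ be the products over $q\in S$. Put $N_S=N_{J_S}$ and $N_q=N_{J_q}$, and let $V_S\subseteq V$ be the space fixed by $J_S$.

The \emph{lattice of the datum} is $\Lambda$ with the positive definite form $b(x,y)=\ip{A_Px}y$. Let $\Gamma$ be its isometry group, which is finite and contains $G$.

Call $S\subseteq P$ \emph{good} if $J_S\cap C=1$, or equivalently $V_S\ne0$. Call $q\in P$ \emph{free} if
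\[
|J_q|=q-1\quad\text{and}\quad J_q\cap CJ_{P-q}=1 .
\]
A free prime splits off a tensor factor $\Z[\zeta_q]$, on which the whole symmetric group $\Sym(\mu_q)$ acts. We show that this is the only obstruction to recovering $\std$ from $b$.

\begin{theorem}\label{rigid}
If the datum has no free prime, then $\Gamma$ preserves $\std$.
\end{theorem}

\subsection{Radicals and roots of unity}
Let $\mathfrak s$ be the scale of $(\Lambda,b)$, that is, the fractional ideal generated by $b(\Lambda,\Lambda)$. For odd $p$ put
\[
\rad_p=\{x\in\Lambda: b(x,\Lambda)\subseteq p\mathfrak s\}.
\]
These sublattices are respected by all similitudes.

\begin{lemma}\label{rad}
Let $p$ be odd. If $p\mid r$, then $v_p(\mathfrak s)=-1$ and $\rad_p=(1-\theta_p)\Lambda$. If $p\nmid r$, then $v_p(\mathfrak s)=0$. In that case $\rad_p=B_p\Lambda=\{x\in\Lambda:N_px\in p\Lambda\}$ for $p\in P$, and $\rad_p=p\Lambda$ for $p\notin P$.
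\end{lemma}

\begin{proof}
Work over $\Z_p$, where $A_q$ is a unit for $q\ne p$. If $p\mid r$, the dual lattice is $(1-\theta_p)\Lambda$ by \eqref{dual}. This is a proper sublattice containing $p\Lambda$, which gives the first claim. If $p\nmid r$, then $\std$ is unimodular. For $p\in P$, the form $b$ is then unimodular on $e_p\Lambda\ne0$ and $p$-modular on $(1-e_p)\Lambda$. For $p\notin P$ it is unimodular.
\end{proof}

Let $S$ be good. Surjections $(\Z/q)^\times\to J_q$, for $q\in S$, define a tame abelian field $K_S$ with group $J_S$ and inertia groups $J_q$. Put $K=K_S(\zeta_r)$ and
\[
S^\circ=\{q\in S:\ |J_q|=q-1,\ J_q\cap J_{S-q}=1\}.
\]
For $q\in S$, we have $\zeta_q\in K$ if and only if $q\in S^\circ$. So the group of roots of unity of $K$ is $\pm\mu_r\times\prod_{q\in S^\circ}\mu_q$. The \emph{$q$-part} of such a root of unity is its component in $\mu_q$. For $q\in P\setminus S^\circ$ we define the $q$-part to be $1$.

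\begin{lemma}\label{roots1}
Let $S$ be good.
\begin{enumerate}
\item[(a)] $(\Lambda,\ip{A_S\,\cdot}{\cdot})$ is an orthogonal sum of \emph{blocks}, one for each coset of $CJ_S$. Each block is a copy of $(\cO_K,r^{-1}\Tr(x\bar y))$, on which $C$ acts by multiplication by $\mu_r$ and $J_S$ acts as $\Gal(K/\Q(\zeta_r))$. The set $W_S$ of shortest nonzero vectors consists of the roots of unity of the blocks.
\item[(b)] The elements of $W_S$ with all $q$-parts trivial are the $\pm N_S[g]$, and they span $V_S$. For $q\in S^\circ$, the elements whose only nontrivial part is the $q$-part are the $\pm N_{S-q}[g]$.
\item[(c)] Let $p$ be odd, with $p\mid r$ or $p\in S$. Then $x,y\in W_S$ are congruent modulo $\rad_p$ if and only if they lie in the same block and $x/y\in\mu_p$.
\item[(d)] For odd $p$, the class modulo $\rad_p$ of $x$ in $W_\emptyset=\pm[G]$ is $C_px$ if $p\mid r$, is $J_px$ if $p\in P$, and is $\{x\}$ otherwise.
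\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\eps\Z[C]\cong(\Z[\zeta_r],r^{-1}\Tr(x\bar y))$. Proposition~\ref{layers} identifies $(\Z[J_S],\ip{A_S\,\cdot}{\cdot})$ with $H_{K_S}$, by means of the Gaussian period $\eta$ of $K_S$. Also $\cO_K=\Z[\zeta_r]\otimes\cO_{K_S}$, since the discriminants are coprime. For nonzero $x\in\cO_K$, the AM--GM inequality gives $\Tr(x\bar x)\ge[K:\Q]$. By Kronecker's theorem, equality holds exactly for roots of unity.

(b) We have $N_S\eta=\pm1$. For $q\in S^\circ$, the fixed field of $J_{S-q}$ in $K_S$ is $\Q(\zeta_q)$, and $N_{S-q}\eta$ is a primitive $q$th root of unity up to sign.

(c) If $p\mid r$, the congruence is taken modulo $1-\zeta_p$ in each block, and the claim is standard. Let $p\in S$, and let $x'$ be $x$ with its $p$-part deleted. Then $N_px\equiv|J_p|x'\pmod{p\Lambda}$. So $x\equiv y$ modulo $\rad_p$ if and only if $x'\equiv y'$ modulo $p\Lambda$. This means $x'=y'$.

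(d) The case $p\mid r$ follows from (c), and the last case is clear. For $p\in P$, the vectors $N_px,N_py$ lie in $W_{\{p\}}$. So they are congruent modulo $p\Lambda$ only when they are equal, that is, when $y\in J_px$.
\end{proof}

\subsection{The dual lattice}
The lattice $\Lambda^*=\Z[G]\cap V$ is an orthogonal sum, for $\std$, of copies of $\Z[C]\cap\eps\Q[C]$, one on each coset of $C$. Call its shortest nonzero vectors for $\std$ \emph{roots}. Let $\Delta$ be the set of roots and $\nu$ their squared length. Each root is supported on one coset of $C$. The group $\prod_p\Sym(C_p)$ preserves $\Z[C]\cap\eps\Q[C]$ and acts absolutely irreducibly on its span. By Schur's lemma there is $\kappa>0$ with
\begin{equation}\label{eutactic}
\sum_{x\in\Delta}\ip xv^2=\kappa\|v\|^2\qquad(v\in V).
\end{equation}

For $\gamma\in\Gamma$, define $\gamma^\vee$ by $\ip{\gamma^\vee x}{\gamma y}=\ip xy$. Then $g^\vee=g$ for $g\in G$. Each $\gamma^\vee$ preserves $\Lambda^*$. It also preserves $\beta(x)=\ip{B_Px}x$, because $B_P$ is a scalar multiple of $A_P^{-1}$.

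Let $\pi_R\colon\Z[G]\to\Z[G/J_R]$ be the projection. Expanding $B_P$ gives
\begin{equation}\label{beta}
\beta(x)=\sum_{R\text{ good}}\omega_R\|\pi_Rx\|^2,\qquad \omega_R=|J_R|^{-1}\prod_{q\in R}(q-1).
\end{equation}
For good $R$ and $x\in\Lambda^*$, the vector $\pi_Rx$ lies in the analogue of $\Lambda^*$ for $G/J_R$. So each $C$-coset meeting its support contributes at least $\nu$ to $\|\pi_Rx\|^2$. We have $\pi_Rx\ne0$ if and only if $x$ is not orthogonal to $V_R$. A root satisfies $\|\pi_Rx\|^2=\nu$ for every good $R$. Consequently:
\begin{equation}\label{alive}
\begin{gathered}
\text{if }\pi_Sx\ne0\text{ for all maximal good }S,\text{ then }\beta(x)\ge\nu\textstyle\sum_{R\text{ good}}\omega_R,\\
\text{with equality if and only if $x$ is a root.}
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{rigid}}
We assume that $\Gamma$ does not preserve $\std$, and we produce a free prime.

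\medskip\noindent\emph{Step 1: permutation actions of $\Gamma$.}
Let $S$ be a maximal good set. The sublattice $B_{P\setminus S}\Lambda=\bigcap_{u\in P\setminus S}\rad_u$ is $\Gamma$-stable. For $y=B_{P\setminus S}x$,
\[
b(y,y)\Big/\prod_{u\in P\setminus S}u=\ip{A_SB_{P\setminus S}x}x\ge\ip{A_Sx}x.
\]
Equality holds if and only if $e_ux=0$ for all $u\in P\setminus S$, and then $y=x$. By maximality of $S$, equality holds for $x=\pm N_S[g]$. So the set of shortest nonzero vectors of this sublattice is
\[
X_S=\{x\in W_S:\ e_ux=0\text{ for all }u\in P\setminus S\},
\]
and $X_S$ is $\Gamma$-stable. It is also stable under deleting a nontrivial $q$-part, since that operation is $x\mapsto-N_qx$.

Consider chains in $X_S$ whose steps are sign changes or congruences modulo $\rad_p$, with $p$ as in Lemma~\ref{roots1}(c). Two elements of $X_S$ are joined by a chain if and only if they lie in the same block. For $q\in P$, they are joined by a chain not using $p=q$ if and only if they also have the same $q$-part. So $\Gamma$ respects both equivalence relations.

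The set of $q$-parts occurring in a block of $X_S$ contains $1$ and is $J_q$-stable. It is therefore $\{1\}$ or $\mu_q$. It does not depend on the block, because $G$ is transitive on blocks. Call $S$ \emph{$q$-active} if this set is $\mu_q$; this forces $q\in S^\circ$. We obtain an action of $\Gamma$ on
\[
\Omega_q=\{(S,\text{a block for }S,\xi):\ S\text{ is $q$-active},\ \xi\in\mu_q\}.
\]
The action permutes the \emph{fibres}, which are the $q$-element sets obtained by varying $\xi$. Let $s_q\subseteq\Omega_q$ be the set of \emph{base points}, those with $\xi=1$. A generator of $J_q$ fixes every base point and acts as a $(q-1)$-cycle on the rest of each fibre. Let $\Gamma_1\supseteq G$ be the subgroup of $\Gamma$ that stabilizes every set $s_q$.

\medskip\noindent\emph{Step 2: isometries that move at most one $s_q$.}
An element $\gamma\in\Gamma_1$ preserves $V_S$ for every maximal good $S$, by Lemma~\ref{roots1}(b). By \eqref{alive}, $\gamma^\vee$ permutes the roots. By \eqref{eutactic}, $\gamma$ preserves $\std$. Hence $\Gamma_1\ne\Gamma$.

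Now fix $q\in P$, and suppose only that $\gamma$ stabilizes $s_u$ for all $u\ne q$. We claim that
\begin{equation}\label{oneprime}
\gamma^\vee\Delta\subseteq\Delta_q:=\Delta\cup\{(1-h)x:\ x\in\Delta,\ 1\ne h\in J_q\}.
\end{equation}
For maximal good $S$, we have $\gamma V_S\subseteq V_{S-q}$, and $\gamma V_S=V_S$ unless $q\in S^\circ$. Let $y\in\gamma^\vee\Delta$. Since $y$ is not orthogonal to any $\gamma V_S$, we have $\pi_Ry\ne0$ for every good $R$ with $q\notin R$.

Take such an $R$, and suppose that $R+q$ is good and $\pi_{R+q}y=0$. Then $q\in S^\circ$ for any maximal good $S\supseteq R+q$, so $\omega_{R+q}=\omega_R$. Moreover, the support of $\pi_Ry$ meets at least two cosets of $C$, because a single coset injects into $G/J_{R+q}$. So $\|\pi_Ry\|^2\ge2\nu$.

Group the term $R$ of \eqref{beta} with the term $R+q$ whenever the latter is good. We have shown that each group, and each unpaired term, is at least as large for $y$ as for a root. But $\beta(y)$ equals the value of $\beta$ on a root, so equality holds throughout. Take $R=\emptyset$. Either $y$ is a root, or $\pi_{\{q\}}y=0$ and $\|y\|^2=2\nu$. In the second case $y$ is a sum of two roots with opposite images in $\Z[G/J_q]$, so $y=(1-h)x$. This proves \eqref{oneprime}.

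\medskip\noindent\emph{Step 3: reduction to one prime.}
Choose $M$ minimal among the normal subgroups of $\Gamma$ not contained in $\Gamma_1$. Let $M_0$ be the largest normal subgroup of $\Gamma$ contained in $M\cap\Gamma_1$. Let $q$ be any prime such that $M$ does not stabilize $s_q$. Let $\cN$ be the normal closure of $J_q$ in $\Gamma$. Like $J_q$, it preserves each fibre of $\Omega_q$ and acts trivially on $\Lambda/\rad_q$.

Take $\gamma\in M$ with $\gamma s_q\ne s_q$, and a generator $h$ of $J_q$. The fixed set of $\gamma h\gamma^{-1}$ in $\Omega_q$ is $\gamma s_q$. So $\gamma h\gamma^{-1}h^{-1}\in M\cap\cN$ moves a base point within its fibre. Minimality gives $M\subseteq\cN$.

The $M$-orbit of that base point is $J_q$-stable, so it is the whole fibre. Since $M_0$ fixes the base point, $q$ divides $[M:M_0]$. On the other hand, the kernel of the action of $M$ on $\Omega_q$ lies in $M_0$, by minimality. The image of that action lies in a product of symmetric groups of degree $q$. Thus $q$ is the largest prime factor of $[M:M_0]$.

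It follows that $q$ is unique. So $M$ stabilizes $s_u$ for all $u\ne q$, and \eqref{oneprime} holds for every $\gamma\in M$. Fix a $q$-active $S$ over which $M$ moves a base point. Then $|J_q|=q-1$. Since $G$ normalizes $M$ and is transitive on blocks, the group $MJ_q$ is doubly transitive on every fibre over $S$.

\medskip\noindent\emph{Step 4: $M$ commutes with $e_u$ for $u\ne q$.}
The set $M^\vee\Delta\subseteq\Delta_q$ is stable under $G$ and $M^\vee$. We show that it equals $\Delta_q$.

In each block for $S$, the vectors $z\xi$ with $z\in\pm\mu_r$ and $\xi\in\mu_q$ lie in $X_S$. Taken over all blocks, they span $V_{S-q}$. An element of $MJ_q$ is trivial modulo $\rad_q$. So it sends $z\xi$ to $z\xi'$, where $\xi\mapsto\xi'$ is its action on the fibre.

Let $x$ be a root and let $1\ne h\in J_q$. Both $x$ and $hx$ are orthogonal to all blocks but one. In that block, the vectors $z\xi$ belonging to different $\xi\ne1$ are supported on different cosets of $CJ_{S-q}$, by Lemma~\ref{roots1}(b). Since $\sum_\xi z\xi=0$, there are $\xi_1\ne1$ and a function $a$ such that
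\[
\ip x{z\xi}=a(z)(\delta_{\xi,\xi_1}-\delta_{\xi,1}),\qquad
\ip{(1-h)x}{z\xi}=a(z)(\delta_{\xi,\xi_1}-\delta_{\xi,h\xi_1}).
\]
By double transitivity, some $y\in M^\vee\Delta$ induces the same functional on $V_{S-q}$ as $(1-h)x$. That is, $\pi_{S-q}y=\pi_{S-q}((1-h)x)$. Each of $y$ and $(1-h)x$ is supported on one coset of $CJ_q$, and such a coset injects into $G/J_{S-q}$. So $(1-h)x$ is a $J_{S-q}$-translate of $y$. Hence $M^\vee\Delta=\Delta_q$.

Every element of $\Delta_q\setminus\Delta$ has exactly two expressions $(1-h)x$. By \eqref{eutactic},
\[
\sum_{y\in\Delta_q}\ip yv^2=\kappa\Bigl(\|v\|^2+\tfrac12\sum_{h\in J_q}\|(1-h)v\|^2\Bigr)=\kappa\ip{A_qv}v .
\]
So $M$ preserves $\ip{A_q\,\cdot}{\cdot}$ as well as $b$, and therefore commutes with $A_{P-q}$. The eigenvalue of $A_{P-q}$ at a character $\chi$ is the product of the primes $u\ne q$ with $\chi(J_u)\ne1$. By unique factorization, each $e_u$ with $u\ne q$ is a polynomial in $A_{P-q}$. So $M$ commutes with these $e_u$.

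\medskip\noindent\emph{Step 5: $q$ is free.}
By Step 4, $M$ permutes $W_{\{q\}}$. Since $M$ is trivial modulo $\rad_q$, Lemma~\ref{roots1}(c) gives
\[
\gamma[g]\in J_q[g]\cup\{-N_q[g]\}\qquad(\gamma\in M,\ g\in G).
\]
Suppose that $M$ permuted $[G]$. Then it would preserve $\|v\|^2=\sum_g\ip{[g]}v^2$, hence commute with $e_q$, and hence stabilize $s_q$. This is false. So for some $\gamma\in M$ the set
\[
Y=\{g:\ \gamma[g]=-N_q[g]\}=\{g:\ \gamma[g]\text{ is fixed by }J_q\}
\]
is nonempty. Since $\gamma$ is injective, $Y$ meets each coset of $J_q$ at most once.

The set $Y$ is stable under $C_2$ when $r$ is even, because $\theta_2$ acts as $-1$. It is stable under $C_p$ for odd $p\mid r$, because $\gamma$ respects congruence modulo $\rad_p$, whose classes in $W_{\{q\}}$ are the $C_p$-orbits.

Finally, let $g\in Y$, $u\in P-q$ and $h\in J_u$. By Step 4,
\[
N_u\gamma[gh]=\gamma N_u[g]=-N_uN_q[g].
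\]
If $gh\notin Y$, the left side has squared length $|J_u|\,\|\eps\|^2$. The right side has squared length either $0$ or
\[
|J_u\cap J_q|^2\,|J_uJ_q|\,\|\eps\|^2\ge(q-1)|J_u|\,\|\eps\|^2 .
\]
This is a contradiction, so $gh\in Y$.

Thus $Y$ contains a coset of $CJ_{P-q}$, and that coset meets each $J_q$-coset at most once. So $J_q\cap CJ_{P-q}=1$, and $q$ is free. \qed

\begin{corollary}\label{frames}
A similitude between the lattices of two data without free primes maps $\pm[G]$ onto $\pm[G']$. If a datum has no free prime and $G=CJ_P$, then its lattice is indecomposable.
\end{corollary}

\begin{proof}
By Theorem~\ref{rigid}, $\Gamma$ commutes with $A_P$, and so preserves every $V_S$. If the $\Gamma^\vee$-orbit of $x\in\Lambda^*$ spans $V$, it follows that $\pi_Sx\ne0$ for all good $S$. The $G$-orbit of a root spans $V$, because $\eps\Q[C]$ is a field. So by \eqref{alive}, the roots are exactly the vectors that minimize $\beta$ among those whose orbit spans $V$. This description depends only on the similarity class of $(\Lambda,b)$. Therefore the contragredient of a similitude $\phi$ maps $\Delta$ onto $\Delta'$. By \eqref{eutactic}, $\phi$ is also a similitude for $\std$. So it maps the shortest vectors $\pm[G]$ for that form onto $\pm[G']$.

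Suppose that $\Lambda=\Lambda_+\perp\Lambda_-$, and let $\gamma$ act as $\pm1$ on $\Lambda_\pm$. Then $\gamma[g]\in\pm[G]$ is congruent to $[g]$ modulo $2\Lambda$. Roots of unity congruent modulo $2$ agree up to sign, so $\gamma[g]=\pm[g]$. By Lemma~\ref{roots1}(d), the sign is constant on the cosets of each $J_q$ and of each $C_p$ with $p$ odd. It is clearly constant on the cosets of $C_2$. If $G=CJ_P$, then $\gamma=\pm1$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

Let $P_m$ be the set of non-hidden primes $q\,\|\,m$. The group $G_m$, its subgroup $C$, and the images of the $J_q$ with $q\in P_m$ form a datum. For a hidden prime $q$, the operator $A_q$ acts on $\Lambda_m$ as the scalar $q$. So the level $m$ summand of $H_E$ is the lattice of this datum, scaled by
\begin{equation}\label{scale}
\sigma_m\prod_{q\text{ hidden}}q .
\end{equation}

\subsection*{Sufficiency}
A bijection as in Theorem~\ref{B} induces an isometry of the group rings for $\std$. It intertwines the operators $e_{C_p}$ and the operators $e_q$ with $q\in P_m$. The factors \eqref{scale} agree. So the level $m$ summands are isometric for every $m$.

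\medskip
For the converse, assume that $H_E\cong H_F$. The degrees and absolute discriminants agree, so the levels and the orders in Lemma~\ref{orders} agree. Objects attached to $F$ are marked with a prime.

\subsection*{Geometries}
A \emph{geometry} is a finite set with equivalence relations $t_p$ and $w_p$ for each prime $p$, almost all of which are equality. Relations that we do not specify are equality. Products of geometries are defined componentwise. A \emph{coset geometry} is a finite abelian group in which each relation is congruence modulo a subgroup. Let $\cM$ be the monoid of coset geometries up to isomorphism of geometries. Let $\cM_\ell$ be the submonoid of those of $\ell$-power size.

\begin{lemma}\label{lovasz}
$\cM=\bigoplus_\ell\cM_\ell$. Hence the monoid algebra $\Q[\cM]$ is the tensor product of the algebras $\Q[\cM_\ell]$.
\end{lemma}

\begin{proof}
The Sylow decomposition writes any $Z\in\cM$ as $\prod Z_\ell$ with $Z_\ell\in\cM_\ell$. For a finite relational structure $Y$, the relation-preserving maps $Y\to Z_\ell$ form a subgroup of $Z_\ell^Y$. Their number $\hom(Y,Z_\ell)$ is therefore the $\ell$-part of $\hom(Y,Z)$. By Lov\'asz's theorem \cite{Lov}, a finite relational structure is determined up to isomorphism by the numbers $\hom(Y,\cdot)$. So $Z$ determines each $Z_\ell$.
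\end{proof}

Let $S$ be a set of odd primes dividing $f$. If $S\not\subseteq P_m$, put $Z(m,S)=0\in\Q[\cM]$. Otherwise let $Z(m,S)$ be the following coset geometry on the image $\bar J_S$ of $J_S$ in $G_m$. For $q\in S$, the relation $t_q$ is given by $\bar J_q$. For $p^2\mid m$, the relation $w_p$ is given by $C_p\cap\bar J_S$.

Let $G_\ell$ be the Sylow $\ell$-subgroup of $G$. The Sylow $\ell$-subgroup of $G_m$ is $G_\ell/U_\ell^{j_\ell}$, which depends only on $j_\ell$. Hence
\begin{equation}\label{factor}
Z(m,S)=\prod_\ell Z_\ell(j_\ell,S),
\end{equation}
with the following factors. We put $Z_\ell(j,S)=0$ if
\begin{equation}\label{zero}
j\ge2,\quad\text{and}\quad\bigl(\ell\in S\ \text{ or }\ U_\ell^{j-1}\subseteq J_qU_\ell^j\text{ for some }q\in S\bigr).
\end{equation}
Otherwise $Z_\ell(j,S)\in\cM_\ell$ is the image in $G_\ell/U_\ell^j$ of the $\ell$-part of $J_S$. It carries the relations $t_q$ for $q\in S$ and, if $j\ge2$, the relation $w_\ell$ induced by $U_\ell^{j-1}/U_\ell^j$.

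The ranks also factor:
\begin{equation}\label{rank}
\rk\Lambda_m=n\prod_\ell\rho_\ell(j_\ell),\qquad \rho_\ell(1)=\frac1{|U_\ell^1|},\qquad\rho_\ell(j)=\frac{1-1/\ell}{|U_\ell^j|}\quad(j\ge2).
\end{equation}
The weights $\rho_\ell(j)$ are the same for $E$ and $F$. From now on, $j$ runs over admissible values.

\subsection*{Invariants of indecomposable summands}
The \emph{frame} of a datum without free primes is the following geometry on $\pm[G]$. The classes of $w_2$ are the pairs $\{\pm x\}$. For odd $p$, congruence modulo $\rad_p$ is the relation $w_p$ if its classes have size $p$, and is the relation $t_p$ otherwise. Lemma~\ref{roots1}(d) describes these classes. By Corollary~\ref{frames}, the frame depends only on the similarity class of the lattice.

The level $m$ summand of $H_E$ is an orthogonal sum of isometric pieces $\cL$, one for each coset of $C\bar J_{P_m}$. Each piece is similar to the lattice of the datum with group $C\bar J_{P_m}$. Let $D$ be the set of free primes of this datum. Then
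\[
C\bar J_{P_m}=C\bar J_{P_m\setminus D}\times\prod_{q\in D}\bar J_q .
\]
For $q\in D$, the tensor factor $(\Z[\bar J_q],\ip{A_q\,\cdot}{\cdot})$ is $H_{\Q(\zeta_q)}$, which is similar to $(1-e_{\Z/q})\Z[\Z/q]$. So we may remove $q$ from $P_m$ and replace $\bar J_q$ by a new factor $C_q=\Z/q$ of $C$, without changing the similarity class. Doing this for all $q\in D$ gives a datum without free primes. Therefore $\cL$ is indecomposable and has a well-defined frame.

The lattice $\cL$ also records the hidden primes. Indeed, by \eqref{sigma}, \eqref{scale} and Lemma~\ref{rad}, its scale has valuation $v_q(f)$ at a hidden prime $q$, and valuation $v_q(f)-1$ at every other odd prime $q\mid f$.

Let $\Phi_q\in\cM$ be the geometry on $q-1$ points in which $t_q$ has a single class, and put $\Phi_R=\prod_{q\in R}\Phi_q$. We define an isometry invariant $\Psi_S(\cL)\in\Q[\cM]$. It is $0$ if $S$ contains a hidden prime. Otherwise, let $S_1$ be the set of $q\in S$ for which $w_q$ is nontrivial on the frame. Take one class of the equivalence relation generated by the $t_q$ with $q\in S\setminus S_1$. Equip it with these $t_q$ and with all the $w_p$, and multiply it by $\Phi_{S_1}$. The choice of class does not matter, since the frame is homogeneous.

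If $\cL$ comes from the level $m$, then
\begin{equation}\label{psi}
\Psi_S(\cL)=\Phi_R\,Z(m,S\setminus R),\qquad\text{where }R=\{q\in S:q^2\mid m\}.
\end{equation}
Both sides vanish if $S$ contains a hidden prime. Otherwise $S_1=R\cup(S\cap D)$, and the chosen class is $Z(m,S\setminus S_1)$. The direct product decomposition above gives $Z(m,S\setminus R)=Z(m,S\setminus S_1)\Phi_{S\cap D}$, which proves \eqref{psi}.

By the Eichler--Kneser theorem \cite[105:1]{OM}, the decomposition of a positive definite lattice into indecomposable summands is unique. So $n^{-1}\sum_{\cL}\rk(\cL)\Psi_S(\cL)$ is the same for $E$ and $F$. By \eqref{factor}, \eqref{rank} and \eqref{psi}, it equals
\begin{equation}\label{sum}
\sum_{R\subseteq S}\Phi_R\prod_{\ell\in R}\Bigl(\sum_{j\ge2}\rho_\ell(j)Z_\ell(j,S\setminus R)\Bigr)\prod_{\ell\notin R}\Bigl(\sum_{j\ge1}\rho_\ell(j)Z_\ell(j,S\setminus R)\Bigr).
\end{equation}

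\subsection*{Separating the levels}
We prove by induction on $|S|$ that
\begin{equation}\label{claim}
Z_\ell(j,S)=Z'_\ell(j,S)\qquad\text{for all }\ell,j .
\end{equation}
For $S=\emptyset$ both sides are a point. In general, the terms of \eqref{sum} with $R\ne\emptyset$ agree by induction. So
\[
\prod_\ell\Pi_\ell=\prod_\ell\Pi'_\ell,\qquad\text{where }\Pi_\ell=\sum_j\rho_\ell(j)Z_\ell(j,S)\ne0 .
\]
By Lemma~\ref{lovasz}, $\Pi'_\ell=\lambda_\ell\Pi_\ell$ for positive scalars with $\prod\lambda_\ell=1$.

The group underlying a nonzero $Z_\ell(j,S)$ surjects onto the group underlying $Z_\ell(1,S)$. The kernel contains the subgroup defining $w_\ell$. If the surjection is bijective, it is therefore an isomorphism of geometries. So $Z_\ell(1,S)$ is the unique geometry of least size occurring in $\Pi_\ell$. This proves \eqref{claim} for $j=1$.

For $q\in S$, the classes of $t_q$ in $Z_\ell(1,S)$ have size $|J_q\cap G_\ell|/|J_q\cap U_\ell^1|$. So $|J_q\cap U_\ell^1|$ is the same for $E$ and $F$. If $\ell$ is odd, then $U_\ell^1$ is a cyclic $\ell$-group, so the inclusion in \eqref{zero} is equivalent to $|U_\ell^{j-1}|\le|J_q\cap U_\ell^1|$. Thus $Z_\ell(j,S)$ and $Z'_\ell(j,S)$ vanish for the same $j$. Comparing sums of coefficients gives $\lambda_\ell=1$ for all odd $\ell$. Hence $\lambda_2=1$ as well.

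Subtracting the terms with $j=1$, we obtain
\[
\sum_{j\ge2}\rho_\ell(j)Z_\ell(j,S)=\sum_{j\ge2}\rho_\ell(j)Z'_\ell(j,S).
\]
Up to a common factor, these weights are distinct powers of $\ell$, so they have distinct subset sums. The coefficient of a geometry therefore determines the set of $j$ at which it occurs. This proves \eqref{claim}.

By \eqref{factor}, $Z(m,S)=Z'(m,S)$ for all $m$ and $S$. Taking $S=\{q\}$ gives $P_m=P'_m$, which is condition (1).

For condition (2), consider the geometry on $G_m$ in which $t_q$ is given by $\bar J_q$ for $q\in P_m$, and $w_p$ by $C_p$ for $p^2\mid m$. It is a disjoint union of copies of $Z(m,P_m)\times\prod C_p$. The product is over those $p$ with $p^2\mid m$ for which $w_p$ is equality on $Z(m,P_m)$. The same description holds for $F$, and $|G_m|=|G'_m|$. So the two geometries are isomorphic, which is condition (2). \qed

\section{Consequences and examples}\label{s:ex}

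\begin{proof}[Proof of Corollary \ref{C}]
(1) The bijection of Theorem~\ref{B} intertwines the operators $A$ on $\Lambda_m$ and $\Lambda'_m$. By \eqref{cond}, the conductors agree with multiplicity.

Since $E$ is real, the image of $-1\in\Z_2^\times$ lies in $\prod_{p\text{ odd}}I_p$. So $G$ is generated by the cyclic groups $U_2^2$ and $I_p$ for odd $p$. The index of the product of any subfamily is the number of characters trivial on it, and this number can be read off from the conductors.

It remains to note that a finite abelian group generated by cyclic subgroups is determined by the orders of all their products. We may assume that it is an $\ell$-group. A largest generating subgroup has order equal to the exponent, so it is a direct factor. Pass to the quotient and use induction.

(2) A tame field has the single level $f$, with $C=1$ and $\sigma_f=1$. A free prime $q$ would give $\zeta_q\in E$, which is impossible. By Corollary~\ref{frames}, an isometry sends each $g\eta_E$ to $\pm\pi(g)\eta_F$ for a bijection $\pi$. By Lemma~\ref{roots1}(d), $\pi$ respects inertia cosets and the sign is constant on each of them. The inertia groups generate $G$, so the sign is constant. The converse follows from Proposition~\ref{layers}.
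\end{proof}

\begin{remark}[Cyclic fields]
Let $E,F$ be cyclic with the same degree, signature and discriminant. A subgroup of a cyclic group is determined by its order. By Lemma~\ref{orders}, any isomorphism of the Galois groups therefore matches all the $J_q$ and $U_p^j$. So Theorem~\ref{B} gives $T_E\cong T_F$ in the real case. In the imaginary case, the inertia field at $p$ has square discriminant if its degree is odd, and discriminant in $d_E\Q^{\times2}$ if its degree is even. By Stickelberger's theorem the parities in Theorem~\ref{A} then agree automatically. This recovers \cite[Theorem 1.1]{Z}.
\end{remark}

\begin{example}[The parity condition is needed]
The fields $\Q(\sqrt{-3},\sqrt{65})$ and $\Q(\sqrt{-15},\sqrt{13})$ have the same degree and signature, and both have discriminant $195^2$. They have $g_3=1$ and $g_3=2$ respectively. So their trace forms are not isometric.
\end{example}

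\begin{example}[Zhang's condition is not necessary]
Let $G=\Z/25\times\Z/5$ and $\lambda\in\{2,3,4\}$. Send generators of $(\Z/101)^\times$, $(\Z/151)^\times$ and $(\Z/251)^\times$ to $(1,0)$, $(1,1)$ and $(1,\lambda)$. This defines a tame real field $E_\lambda$ of degree $125$. Its inertia groups are the preimages of the lines of slopes $0,1,\lambda$ in $G/5G=\mathbf F_5^2$.

The group $\mathrm{GL}_2(\mathbf F_5)$ is transitive on ordered triples of distinct lines, and each of its elements lifts to a bijection of the set $G$. By Theorem~\ref{B}, the three lattices $T_{E_\lambda}$ are isometric.

A conductor-preserving isomorphism between the character groups of $E_\lambda$ and $E_{\lambda'}$ is dual to an automorphism of $G$ matching the inertia groups. This automorphism also preserves $G[5]/5G$, the line of slope $\infty$. It fixes the slopes $0,1,\infty$, so $\lambda=\lambda'$. Thus the converse of \cite[Theorem 7.1]{Z} is false, and the bijections in Theorem~\ref{B} cannot be required to be homomorphisms.
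\end{example}

\begin{example}[Imaginary fields with different groups]
Take the primes $p=5,13,29,37,53$, all congruent to $5$ modulo $8$. Send generators of the groups $(\Z/p)^\times$ to $x_1,x_2,x_3,x_1,x_1$, where $x_1,x_2,x_3$ is a basis of $(\Z/4)^3$. Alternatively, send them to $(1,0),(1,y_1),\dots,(1,y_4)$ in $\Z/4\times(\Z/2)^4$, where $y_1,\dots,y_4$ is a basis of $(\Z/2)^4$.

In both cases complex conjugation is twice the sum of the five images, and this is nonzero. The two imaginary fields have degree $64$ and the same discriminant. Each $G/I_p$ is a noncyclic $2$-group, so each $g_p$ is even. By Theorem~\ref{A} the trace forms are isometric, although the Galois groups are not isomorphic.
\end{example}

\end{document}
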